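\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Real}{Re}

\begin{document}

\title{Lifting Spectral Sparsifiers to Quantum Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A quantum cut sparsifier approximates the Quantum Max-Cut Hamiltonian of a
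  graph on every state, and is in particular a spectral sparsifier.
  We prove the converse: if the Laplacians of two weighted graphs agree up to
  a factor $1\pm\delta$, then their Hamiltonians agree up to a factor
  $1\pm O(\sqrt\delta)$. The bound depends neither on the number of vertices
  nor on the weights, and the square root is necessary.
  Algorithms for spectral sparsification, including streaming and dynamic
  ones, therefore sparsify quantum cuts as they stand.
  We also show that sampling by effective resistances avoids the square-root
  loss.
\end{abstract}

\section{Introduction}

Sparsification replaces a large graph by a small one that answers the same
queries approximately. It began with the cut sparsifiers of Bencz\'ur and
Karger~\cite{BK96}, and much of its later development concerns the stronger
notion of Spielman and Teng~\cite{ST11}. Let $G=(V,w)$ be a graph with $n$
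vertices, nonnegative edge weights and Laplacian $L_G$. A weighted graph $G'$
on the same vertices is a \emph{$\delta$-spectral approximation} of $G$ if
\[
  (1-\delta)L_G \preceq L_{G'} \preceq (1+\delta)L_G .
\]
Sparse spectral approximations are by now very well understood. They can be
found by random sampling~\cite{SS11}, deterministically~\cite{BSS12}, in one
pass over a stream of insertions and deletions~\cite{KLMMS17}, and under
online updates~\cite{ADKKP16}.

\paragraph{Quantum cuts.}
The Laplacian describes a single particle moving on the graph. To describe
many interacting particles, place a copy of $\C^q$ on each vertex, let
$\tau_{uv}$ be the operator that swaps the copies at $u$ and $v$, and define
\[
  \cH_G=\sum_{\{u,v\}} w_{uv}\,(I-\tau_{uv})
  \qquad\text{acting on } (\C^q)^{\otimes V}.
\]
The main case is $q=2$. There $\cH_G$ is the Quantum Max-Cut (Heisenberg)
Hamiltonian. It is also the negated generator of the exclusion process on $G$,
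and the direct sum over $k$ of the Laplacians of the $k$-token (or Kikuchi)
graphs of $G$. We call $G'$ an \emph{$\eps$-quantum approximation} of $G$ if
\[
  (1-\eps)\cH_G \preceq \cH_{G'} \preceq (1+\eps)\cH_G .
\]
A sparse such $G'$ is called a \emph{quantum cut sparsifier}. The $1$-token
graph is $G$ itself, so every $\eps$-quantum approximation is an
$\eps$-spectral approximation.

\paragraph{Recent Progress.}
Some two-qubit Hamiltonians cannot be sparsified at all~\cite{AZ19}. Basu,
Brakensiek and Putterman~\cite{BBP26} asked whether quantum cuts can, and
Basu, Brakensiek, Kothari and Putterman~\cite{BBKP26} showed that
$\tilde O(n/\eps^2)$ edges suffice for $q=2$.%
\footnote{The notation $\tilde O(\cdot)$ hides factors polylogarithmic in $n$.}
They use a dedicated construction, based on expander decomposition and
harmonic analysis, and their main theorem gives a near-linear time algorithm
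for unweighted graphs. As they explain, the direct analysis of leverage-score
sampling pays for the logarithm of the dimension $2^n$, and gives only the
trivial bound $O(n^2/\eps^2)$.

This leaves a basic question unanswered. Is quantum cut sparsification a new
problem, whose algorithms must be developed separately in every computational
model, or does every spectral sparsifier already solve it?

\subsection{Our Results}

Our main result is that spectral sparsifiers do solve it. For every fixed $q$,
\emph{every} $\delta$-spectral approximation of a weighted graph is an
$O(\sqrt\delta)$-quantum approximation (Theorem~\ref{thm:main}). Nothing is
assumed about how the approximation was obtained, and it need not be a
subgraph. Thus one inequality between $n\times n$ matrices, which can be checked
in polynomial time, certifies an approximation between $2^n\times2^n$ matrices.
A graph on four vertices shows that $\sqrt\delta$ is the correct order
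(Section~\ref{sec:lower}).

It follows that quantum cut sparsifiers can be computed in one pass over a
stream with deletions, using $\tilde O(n/\eps^4)$ space, and can be maintained
with polylogarithmic update time (Corollary~\ref{cor:algs}).

\medskip
Second, we show that the sampling algorithm of Spielman and
Srivastava~\cite{SS11} does not suffer the square-root loss. Sampling
$O(\eps^{-2}n\log n)$ edges by effective resistance gives an $\eps$-quantum
approximation (Theorem~\ref{thm:sampling}). This extends the near-linear time
construction of~\cite{BBKP26} to weighted graphs, and needs only a single
logarithm in the size. See Section~\ref{sec:sampling} for details, and for a
deterministic variant.

\medskip
Both results come from a criterion that involves only $n\times n$ matrices: the
difference $L_{G'}-L_G$ should be small, and so should its commutator with
every diagonal matrix (Theorem~\ref{thm:criterion}). In Section~\ref{sec:main}
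we show that for graphs the first condition implies the second.
In Section~\ref{sec:criterion} we prove the criterion, by writing the energy of a
state as a positive semidefinite form minus an explicit correction. To control
the correction we also need a one-sided comparison, namely that
$L_H\preceq L_G$ implies $\cH_H\preceq O(1)\cdot\cH_G$
(Theorem~\ref{thm:dominate}). All our constants depend polynomially on $q$, and
we do not obtain bounds that are uniform in $q$.

\paragraph{Related Work.}
Caputo, Liggett and Richthammer~\cite{CLR10} proved that $\cH_G$ and $L_G$ have
the same spectral gap. Their \emph{octopus inequality} is the only fact about
many-particle systems that we import. Chen~\cite{Che17} used it to bound a
single term $I-\tau_{uv}$ through effective resistance. Alon and
Kozma~\cite{AK20} used it to compare $\cH_G$ with the Hamiltonian of the
complete graph, with a loss governed by the mixing time of $G$. Their
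comparison holds uniformly in $q$, and is the main tool of~\cite{BBKP26}.
Kallaugher and Parekh~\cite{KP22} studied the streaming complexity of
approximating the Quantum Max-Cut \emph{value}.

The two commutator expressions that we use are, up to normalization, the skew
information of Wigner and Yanase~\cite{WY63} and the quantum Fisher
information~\cite{BC94}. The inequality between them, which appears in
Lemma~\ref{lem:defect}, is known~\cite{Luo04}. In Claim~\ref{clm:moser} we
test the heat equation against a power of its solution, a device that goes back
to Moser~\cite{Mos61}.

\section{Spectral Sparsifiers Preserve Quantum Cuts}
\label{sec:main}

Throughout, $q\ge2$ is an integer, and $C$ denotes an absolute constant whose
value may change between statements.

\begin{theorem}\label{thm:main}
  Let $\delta\in(0,\frac14]$, and let $G'$ be a $\delta$-spectral approximation
  of a weighted graph $G$. Then $G'$ is a $Cq^3\sqrt\delta$-quantum
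  approximation of $G$.
\end{theorem}

The theorem lets us run known algorithms with $\delta=\Theta(\eps^2)$. For
instance, in an unweighted graph subject to edge insertions and deletions, a
sparse $\delta$-spectral approximation can be computed with high probability in
one pass and $\tilde O(n/\delta^2)$ space~\cite{KLMMS17}. One of size
$n\cdot\mathrm{poly}(\log n,1/\delta)$ can be maintained in amortized time
$\mathrm{poly}(\log n,1/\delta)$ per update, against an oblivious
adversary~\cite{ADKKP16}.

\begin{corollary}\label{cor:algs}
  Fix $q$ and let $\eps\in(0,1)$. For an unweighted graph subject to edge
  insertions and deletions, an $\eps$-quantum approximation with
  $n\cdot\mathrm{poly}(\log n,1/\eps)$ edges can, with high probability, be
  \begin{itemize}
  \item computed in one pass, using $\tilde O(n/\eps^4)$ space;
  \item maintained against an oblivious adversary, in amortized time
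    $\mathrm{poly}(\log n,1/\eps)$ per update.
  \end{itemize}
\end{corollary}

We need some notation for the proof. Both notions of approximation can be
checked separately on each connected component, so \emph{we assume from now on
that $G$ is connected}, and write $L=L_G$. Let $\one_v$ be the indicator vector
of $v$, and $\one$ the all-ones vector. Fix an orientation $e=uv$ of every pair
of vertices, and put $b_e=\one_u-\one_v$ and $\nabla_eg=g(u)-g(v)$. For a matrix
$Y$ we write $Y(g)=g^\top Yg$, so that $L(g)=\sum_ew_e(\nabla_eg)^2$. The
effective resistance of $e$ is $R_e=b_e^\top L^+b_e$.

We use standard facts about electrical networks~\cite{LP16}. In particular,
Foster's theorem and Rayleigh monotonicity give
\begin{equation}\label{eq:foster}
  \sum_{e\subseteq U}w_eR_e\le|U| \qquad\text{for every }U\subseteq V .
\end{equation}
We also use the ground-state identity for the pointwise product of
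$g,h\in\R^V$, which is verified edge by edge:
\begin{equation}\label{eq:ground}
  L(gh)=\sum_{e=uv}w_e\,g(u)g(v)\,(\nabla_eh)^2
  +\sum_{v}h(v)^2g(v)\,(Lg)(v).
\end{equation}
For $\phi\in\R^V$, the letter $\Phi$ always denotes the diagonal matrix with
diagonal $\phi$. If $Y$ is symmetric, then $[Y,\Phi]=Y\Phi-\Phi Y$ is
antisymmetric. We measure it as follows, using the entrywise inner product of
matrices.

\begin{definition}\label{def:norm}
  Let $Y\succeq0$. For an antisymmetric matrix $Z$, put
  $|Z|_Y^2=2\tr(Z^\top YZ)$. For an antisymmetric matrix $c$, let
  $\|c\|_Y\in[0,\infty]$ be the least constant such that
  $\ip cZ\le\|c\|_Y|Z|_Y$ for all antisymmetric $Z$.
\end{definition}

In an orthonormal eigenbasis of $Y$ with eigenvalues $\mu_i$, we have
\begin{equation}\label{eq:eigen}
  |Z|_Y^2=\sum_{i,j}(\mu_i+\mu_j)Z_{ij}^2,
  \qquad
  \|c\|_Y^2=\sum_{i,j}\frac{c_{ij}^2}{\mu_i+\mu_j},
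\end{equation}
where $0/0=0$. Clearly $\|\cdot\|_Y$ satisfies the triangle inequality, and
$Y\succeq aY'$ with $a>0$ implies $\|c\|_Y^2\le\|c\|_{Y'}^2/a$.

\begin{theorem}\label{thm:criterion}
  Let $X=L_{G'}-L$ and $\eta>0$. Suppose that
  $-\frac\eta2L\preceq X\preceq\frac\eta2L$, and that
  $\|[X,\Phi]\|_L^2\le\eta^2L(\phi)$ for every $\phi\in\R^V$.
  Then $G'$ is a $Cq^3\eta$-quantum approximation of $G$.
\end{theorem}

\begin{theorem}\label{thm:commutator}
  Let $\delta\in(0,\frac14]$, let $G'$ be a $\delta$-spectral approximation of
  $G$, and put $X=L_{G'}-L$. Then $\|[X,\Phi]\|_L^2\le300\,\delta\,L(\phi)$ for
  every $\phi\in\R^V$.
\end{theorem}

Theorem~\ref{thm:main} follows from these two theorems with
$\eta=\sqrt{300\delta}$. We prove Theorem~\ref{thm:commutator} next, and
Theorem~\ref{thm:criterion} in Section~\ref{sec:criterion}.

\subsection{Proof of Theorem~\ref{thm:commutator}}

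Let $P_t=e^{-tL}$ be the heat kernel, and let $Z_v\in\R^V$ denote row $v$ of a
matrix $Z$. The proof is an integration by parts, in which one term requires the
following estimate.

\begin{lemma}\label{lem:trace}
  Let $Z$ be antisymmetric, and for each edge $e=uv$ define
  \[
    I_e=\int_0^\infty\sqrt{L(P_tb_e)\,L(P_tZ_v)}\,dt .
  \]
  Then $\sum_ew_eI_e^2\le225\,|Z|_L^2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:commutator}]
  Let $w'$ be the weights of $G'$, and put $x=w'-w$, $c=[X,\Phi]$ and
  $c_0=[L,\Phi]$. The entries of these commutators are
  \[
    c_{uv}=x_{uv}\,(\phi(u)-\phi(v)),\qquad
    (c_0)_{uv}=w_{uv}\,(\phi(u)-\phi(v)).
  \]
  Since $\ker L$ is one-dimensional, there is an antisymmetric $Z$ with
  $LZ+ZL=c$. By~\eqref{eq:eigen}, it satisfies $\ip cZ=\|c\|_L^2=|Z|_L^2$.
  Define also the symmetric matrix
  \[
    M=\int_0^\infty P_tXP_t\,dt .
  \]
  The integral converges because $X\one=0$, and $LM+ML=X$. Integrating
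  $-\delta L\preceq X\preceq\delta L$ gives $\|M\|\le\delta/2$ in operator norm.

  Let $W=[Z,\Phi]$. Taking the commutator of $LZ+ZL=c$ with $\Phi$ gives
  $LW+WL=[c,\Phi]-c_0Z-Zc_0$. Therefore
  \begin{equation}\label{eq:parts}
    \|c\|_L^2=\tr(XW)=\tr\big(M(LW+WL)\big)
    =\tr\big(M[c,\Phi]\big)-2\tr(Mc_0Z),
  \end{equation}
  where we used that $\tr(MZc_0)=\tr(Mc_0Z)$, by transposition.

  Consider the first term. The matrix $[c,\Phi]$ has entries
  $-x_{uv}(\phi(u)-\phi(v))^2$. Both graphs have nonnegative weights, so
  $|x_e|\le w_e+w'_e$, and
  \[
    \big|\tr(M[c,\Phi])\big|
    \le\delta\sum_e(w_e+w_e')(\nabla_e\phi)^2\le3\delta\,L(\phi).
  \]
  For the second term, write
  \begin{align*}
    \tr(Mc_0Z)
    &=\sum_{e=uv}w_e\nabla_e\phi\,\big(\ip{Z_v}{M_u}-\ip{Z_u}{M_v}\big)\\
    &=\sum_{e=uv}w_e\nabla_e\phi\,\big(\ip{Z_v}{Mb_e}-\ip{Z_u-Z_v}{M_v}\big).
  \end{align*}
  Since $|g^\top Xh|\le\delta\sqrt{L(g)L(h)}$ for all $g,h$, the definition of
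  $M$ gives $|\ip{Z_v}{Mb_e}|\le\delta I_e$. In addition, $\|M_v\|\le\delta/2$ and
  $\sum_ew_e\|Z_u-Z_v\|^2=\frac12|Z|_L^2$. By Cauchy--Schwarz and
  Lemma~\ref{lem:trace},
  \[
    |\tr(Mc_0Z)|\le16\,\delta\sqrt{L(\phi)}\,|Z|_L .
  \]
  Substituting in~\eqref{eq:parts}, we get
  $\|c\|_L^2\le3\delta L(\phi)+32\delta\sqrt{L(\phi)}\,\|c\|_L$. Hence
  $\|c\|_L^2\le(6\delta+1024\delta^2)L(\phi)\le300\,\delta L(\phi)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:trace}}

The difficulty is that an edge can contribute to $I_e$ at many time scales, and
we must not pay for their number. We separate two cases, according to the return
probability of the random walk. For $e=uv$ define
\[
  r_t(v)=P_t(v,v)\in(0,1],\qquad
  r_t(e)=\max\{r_t(u),r_t(v)\},\qquad
  \theta_t(e)=b_e^\top P_tb_e .
\]
Our first claim says that $\theta_t(e)$ decays quickly as long as the return
probability is large.

\begin{claim}\label{clm:edge}
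  For every edge $e$ and every $t>0$, we have
  $\theta_t(e)\le2R_e^2/(t^2r_t(e))$.
\end{claim}

\begin{proof}
  Let $e=uv$, $R=R_e$, $\lambda=1/t$ and $N=(L+\lambda I)^{-1}$. By symmetry it
  suffices to prove the bound with $r_t(v)$ in place of $r_t(e)$. The scalar
  inequalities $s(1+s)e^{-s}\le1$ and $e^{-s}\le1/(1+s)$, applied to the
  eigenvalues of $tL$, give
  \begin{equation}\label{eq:resolvent}
    t\,\theta_t(e)\le R-b_e^\top Nb_e
    \qquad\text{and}\qquad
    t\,r_t(v)\le N_{vv}.
  \end{equation}
  Let $h$ solve $Lh=b_e$ with $h(v)=0$, so that $0\le h\le h(u)=R$ and $L(h)=R$.
  Let $g=N\one_v/N_{vv}$, so that $0\le g\le g(v)=1$ and
  $Lg+\lambda g=\one_v/N_{vv}$. Then
  \[
    1-g(u)=-h^\top Lg=\lambda\,h^\top g\le R\lambda\,\one^\top g=R/N_{vv}.
  \]
  By~\eqref{eq:ground} and $h(v)=0$, we have
  $L(gh)+\lambda\|gh\|^2\le L(h)=R$. Using $gh$ as a test vector,
  \[
    b_e^\top Nb_e\ge2b_e^\top(gh)-L(gh)-\lambda\|gh\|^2
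    \ge2Rg(u)-R\ge R-2R^2/N_{vv}.
  \]
  Together with~\eqref{eq:resolvent}, this proves the claim.
\end{proof}

The second claim says that, on average over the edges, we can afford a negative
power of the return probability. For $g\in\R^V$ and $e=uv$, write
$\hat g_e=\min\{|g(u)|,|g(v)|\}$.

\begin{claim}\label{clm:moser}
  For every $g\in\R^V$ and $\nu>0$,
  \[
    \sum_ew_e\hat g_e^2\int_0^\infty\theta_t(e)\,r_t(e)^{-1/4}e^{-2t\nu}\,dt
    \le\frac{16}3\|g\|^2+\frac{12}\nu L(g).
  \]
\end{claim}

\begin{proof}
  Fix $t$, and put $\Psi_v=P_{t/2}\one_v$ and $\Xi_v=\|\Psi_v\|^{-1/2}\Psi_v$. Then
  $\|\Psi_v\|^2=r_t(v)$, $\|\Psi_u-\Psi_v\|^2=\theta_t(e)$ and $\|\Xi_v\|\le1$.
  Since $-\partial_tr_t(v)=\ip{\Psi_v}{\sum_uw_{uv}(\Psi_v-\Psi_u)}$, summation by
  parts gives
  \begin{equation}\label{eq:moser}
    \sum_vg(v)^2\,r_t(v)^{-1/4}\big(-\partial_tr_t(v)\big)
    =\sum_{e=uv}w_e\ip{g(u)^2\Xi_u-g(v)^2\Xi_v}{\Psi_u-\Psi_v}.
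  \end{equation}
  The Jacobian of $\Psi\mapsto\|\Psi\|^{-1/2}\Psi$ is symmetric, with eigenvalues at
  least $\frac12\|\Psi\|^{-1/2}$. The segment from $\Psi_u$ to $\Psi_v$ consists of
  probability vectors, so it avoids the origin, and their squared norms are at
  most $r_t(e)$. Integrating along it,
  \[
    \ip{\Xi_u-\Xi_v}{\Psi_u-\Psi_v}\ge\tfrac12\,r_t(e)^{-1/4}\theta_t(e).
  \]
  Suppose that $|g(u)|\ge|g(v)|$, the other case being symmetric. Then
  \[
    g(u)^2\Xi_u-g(v)^2\Xi_v=\hat g_e^2(\Xi_u-\Xi_v)+(g(u)^2-\hat g_e^2)\,\Xi_u .
  \]
  Since $\theta_t(e)\le4$, the inner product of the last term with
  $\Psi_u-\Psi_v$ has absolute value at most
  \[
    |\nabla_eg|\,\big(2\hat g_e+|\nabla_eg|\big)\sqrt{\theta_t(e)}
    \le\tfrac14\hat g_e^2\,\theta_t(e)+6(\nabla_eg)^2 .
  \]
  As $r_t(e)\le1$, the right side of~\eqref{eq:moser} is therefore at least
  \[
    \tfrac14\sum_ew_e\hat g_e^2\,\theta_t(e)\,r_t(e)^{-1/4}-6L(g).
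  \]
  The left side of~\eqref{eq:moser} is nonnegative and equals
  $-\frac43\partial_t\sum_vg(v)^2r_t(v)^{3/4}$, so its integral over $t>0$ is at
  most $\frac43\|g\|^2$. Multiplying by $e^{-2t\nu}$ and integrating proves the
  claim.
\end{proof}

We can now prove the lemma. Define
\[
  m_e(t)=\begin{cases}
    1 & \text{if } t\le R_e,\\
    (t/R_e)^{1/8}\,\theta_t(e) & \text{if } t>R_e .
  \end{cases}
\]
The inequality $se^{-s}\le1$ gives $L(P_tb_e)\le\theta_t(e)/t$ and
$\theta_t(e)\le R_e/t$, and in particular $m_e\le1$. Split the integral $I_e$ at
$t=R_e$ and apply Cauchy--Schwarz to each part. On the first part use
$\int_0^\infty L(P_tb_e)\,dt=1$, and on the second use
$\int_{R_e}^\infty(t/R_e)^{-1/8}\,dt/t=8$. We obtain
\begin{equation}\label{eq:Ie}
  I_e^2\le9\int_0^\infty m_e(t)\,L(P_tZ_v)\,dt .
\end{equation}

Let $t>R_e$. If $r_t(e)\ge\sqrt{R_e/t}$, then Claim~\ref{clm:edge} gives
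$m_e(t)\le2(R_e/t)^{11/8}$. Otherwise $m_e(t)\le\theta_t(e)\,r_t(e)^{-1/4}$. Thus
for every $\nu>0$,
\begin{equation}\label{eq:me}
  \int_0^\infty m_e(t)\,e^{-2t\nu}\,dt
  \le7R_e+\int_0^\infty\theta_t(e)\,r_t(e)^{-1/4}e^{-2t\nu}\,dt .
\end{equation}
For $g\in\R^V$, applying~\eqref{eq:foster} to the sets $\{v:g(v)^2>s\}$ and
integrating over $s$ gives $\sum_ew_eR_e\hat g_e^2\le\|g\|^2$. Now use
$g(v)^2\le2\hat g_e^2+2(\nabla_eg)^2$. Bound the terms with $\hat g_e$
by~\eqref{eq:me} and Claim~\ref{clm:moser}, and the terms with $\nabla_eg$ by
$m_e\le1$. The result is
\begin{equation}\label{eq:hardy}
  \sum_{e=uv}w_e\,g(v)^2\int_0^\infty m_e(t)\,\nu e^{-2t\nu}\,dt
  \le25\big(\nu\|g\|^2+L(g)\big),
\end{equation}
which holds trivially also for $\nu=0$.

Finally, let $\xi_j$ be an orthonormal eigenbasis of $L$ with eigenvalues $\nu_j$,
and put $g_j=Z\xi_j$. Then
\[
  L(P_tZ_v)=\sum_j\nu_je^{-2t\nu_j}g_j(v)^2,
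  \qquad
  \sum_j\big(\nu_j\|g_j\|^2+L(g_j)\big)=|Z|_L^2 ,
\]
where the second identity uses antisymmetry. Summing~\eqref{eq:hardy} over the
pairs $(\nu_j,g_j)$ and applying~\eqref{eq:Ie} completes the proof of
Lemma~\ref{lem:trace}.

\subsection{Lower Bound}
\label{sec:lower}

The square root in Theorem~\ref{thm:main} cannot be improved, even when $G'$ is a
reweighted subgraph of $G$.

\begin{proposition}
  For every $q\ge2$ and $\delta\in(0,\frac14]$, there is a graph on four vertices
  with a $\delta$-spectral approximation that is not an $\eps$-quantum
  approximation for any $\eps<\sqrt\delta/4$.
\end{proposition}

\begin{proof}
  In $G$, give weight $1$ to the edges $12$ and $34$, and weight $\delta$ to the
  other four edges. To obtain $G'$, delete $14$ and $23$, and double the weights
  of $13$ and $24$. For every $g\in\R^4$,
  \[
    |L_{G'}(g)-L_G(g)|=2\delta\,|g(1)-g(2)|\,|g(3)-g(4)|\le\delta L_G(g).
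  \]
  On the other hand, $\cH_{G'}-\cH_G=\delta T$ for
  $T=\tau_{14}+\tau_{23}-\tau_{13}-\tau_{24}$. Let
  \[
    \sigma=(\ket{01}-\ket{10})\otimes(\ket{01}-\ket{10}),
    \qquad
    \psi=\ket{0011}+\sqrt\delta\,\sigma .
  \]
  We have $T\ket{0011}=\sigma$. Also $\ip\sigma{T\sigma}=0$, since
  $\tau_{12}T\tau_{12}=-T$ and $\tau_{12}\sigma=-\sigma$. Therefore
  $\ip\psi{(\cH_{G'}-\cH_G)\psi}=8\delta^{3/2}$. The two heavy edges contribute
  $16\delta$ to $\ip\psi{\cH_G\psi}$, and the four light edges contribute at most
  $8\delta\|\psi\|^2\le16\delta$. The relative error is thus at least
  $\sqrt\delta/4$.
\end{proof}

\subsection{Sampling by Effective Resistances}
\label{sec:sampling}

For a random sparsifier we can verify the commutator condition directly, and with
a better bound. The point is that it is a statement about matrices of dimension
less than $n^2$.

\begin{theorem}\label{thm:sampling}
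  Let $\eps\in(0,1)$. Form $G'$ by keeping each edge $e$ of $G$ independently with
  probability $p_e\ge\min\{1,\,Cq^6\eps^{-2}w_eR_e\ln n\}$, and giving it weight
  $w_e/p_e$ if kept. With probability at least $1-n^{-2}$, the graph $G'$ is an
  $\eps$-quantum approximation of $G$.
\end{theorem}

Constant-factor estimates of all the $R_e$ can be computed in time near-linear in
the number of edges, with a further logarithmic factor in the ratio of the extreme
weights~\cite{SS11}. By~\eqref{eq:foster}, using these estimates keeps
$O(q^6\eps^{-2}n\log n)$ edges in expectation.

\begin{proof}
  Consider the Euclidean space of pairs $(\phi,Z)$, where $\phi\perp\one$ and $Z$ is
  antisymmetric, with squared norm $L(\phi)+|Z|_L^2$. For an edge $e=uv$, let $z_e$
  be the vector that represents the functional
  $(\phi,Z)\mapsto\nabla_e\phi+Z_{uv}$.

  The diagonal of $Z$ is zero, so $Z_{uv}=Z_u(v)-Z_u(u)$, and also
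  $Z_{uv}=Z_v(v)-Z_v(u)$. As $|Z|_L^2=2\sum_vL(Z_v)$, it follows that
  \[
    Z_{uv}^2\le R_e\min\{L(Z_u),L(Z_v)\}\le\tfrac14R_e|Z|_L^2,
    \qquad
    \sum_{e=uv}w_eZ_{uv}^2\le\tfrac12\sum_uL(Z_u)=\tfrac14|Z|_L^2 .
  \]
  Hence, in an orthonormal basis of this space,
  \begin{equation}\label{eq:vectors}
    \|z_e\|^2\le\tfrac54R_e,\qquad
    \sum_ew_e\,z_ez_e^\top\preceq\tfrac54I .
  \end{equation}

  Let $\gamma=\eps/(2C_0q^3)$, where $C_0\ge1$ is the constant of
  Theorem~\ref{thm:criterion}, and let $x=w'-w$. The matrices $x_ez_ez_e^\top$ are
  independent and have mean zero. By~\eqref{eq:vectors}, each has norm at most
  $a=O(\gamma^2/(C\ln n))$, and their expected squares sum to at most $\frac54aI$.
  The matrix Bernstein inequality~\cite{Tro12} bounds the probability that
  \begin{equation}\label{eq:close}
    \Big\|\sum_ex_e\,z_ez_e^\top\Big\|\le\gamma
  \end{equation}
  fails by $2n^2\exp\big(-\gamma^2/(\frac52a+\frac23a\gamma)\big)$, which is at most
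  $n^{-2}$ when $C$ is large enough.

  Assume~\eqref{eq:close} and put $X=L_{G'}-L$. Testing on $(\phi,0)$ gives
  $-\gamma L\preceq X\preceq\gamma L$. Testing on $(\phi,\pm Z)$ with
  $L(\phi)=|Z|_L^2=1$ and subtracting gives
  \[
    \ip{[X,\Phi]}Z=2\sum_{e=uv}x_e\,\nabla_e\phi\,Z_{uv}\le2\gamma .
  \]
  Theorem~\ref{thm:criterion} now applies with $\eta=2\gamma$.
\end{proof}

We remark that~\eqref{eq:close} can also be achieved deterministically. Cohen,
Nelson and Woodruff~\cite{CNW16}, extending~\cite{BSS12}, proved that for a matrix
$A$ with $\|A\|\le1$ and $\|A\|_F^2\le k$, where $k\ge1$, one can find in polynomial
time a diagonal matrix $D$ with $O(k/\gamma^2)$ nonzero entries such that
$\|A^\top D^2A-A^\top A\|\le\gamma$. By~\eqref{eq:foster} and~\eqref{eq:vectors},
this applies with $k=n$ to the matrix with rows $\sqrt{4w_e/5}\,z_e$, and yields an
$\eps$-quantum approximation with $O(q^6n/\eps^2)$ edges.

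\section{From Laplacians to Hamiltonians}
\label{sec:criterion}

In this section we prove Theorem~\ref{thm:criterion}. Most of the work goes into
the following one-sided comparison.

\begin{theorem}\label{thm:dominate}
  If $H$ is a weighted graph with $L_H\preceq L_G$, then
  $\cH_H\preceq(165q)^2\,\cH_G$.
\end{theorem}

The constant here cannot be replaced by $1$. For example, let $G$ be the $4$-cycle
and let $H$ consist of its two diagonals. Then $L_H\preceq L_G$, but a state with a
singlet on each diagonal has twice as much energy in $H$ as in $G$. This is why
Theorem~\ref{thm:main} does not follow by lifting each of its two inequalities
separately.

Fix a state $\psi\in(\C^q)^{\otimes V}$ for the rest of the section. Put $\kappa=q/2$
and $A_{uv}=I-\tau_{uv}$, with $A_{uu}=0$, and define
\[
  f(u,v)=\ip\psi{A_{uv}\psi}=\tfrac12\|A_{uv}\psi\|^2 .
\]
For a symmetric matrix $Y$ with $Y\one=0$, and for vectors $h,k\perp\one$, let
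\[
  f(Y)=-\tfrac12\sum_{u,v}Y_{uv}f(u,v),
  \qquad
  \Gamma(h,k)=-\tfrac12\sum_{u,v}h(u)k(v)f(u,v).
\]
Then $f(hh^\top)=\Gamma(h,h)$, and $f(L_H)=\ip\psi{\cH_H\psi}$ for every graph $H$.
Finally, define
\[
  \cE=f(L),\qquad
  \Lambda=\sup\{f(L_H): H\text{ is a weighted graph with }L_H\preceq L\}.
\]
Note that $\cE\le\Lambda<\infty$, since the weights of such a graph $H$ are bounded.
Theorem~\ref{thm:dominate} is the assertion that $\Lambda\le(330\kappa)^2\cE$.

\subsection{Energies as Gram Forms}

If $\Gamma$ were positive semidefinite, then $Y\succeq0$ would imply $f(Y)\ge0$, and
there would be nothing to prove. We show that it is positive semidefinite up to a
diagonal correction, which can be centered at any vertex.

\begin{lemma}\label{lem:gram}
  The function $\sqrt f$ is a pseudometric on $V$. Moreover, for every $o\in V$ there
  is a linear map $J_o$ from $\one^\perp$ to a real Hilbert space such that
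  \begin{equation}\label{eq:gram}
    \ip{J_oh}{J_ok}=\Gamma(h,k)+\kappa\sum_vh(v)k(v)f(o,v).
  \end{equation}
\end{lemma}

\begin{proof}
  Given three vertices, decompose $\psi$ into isotypic components under the group that
  permutes them. On the trivial component $f$ vanishes, and on the sign component it
  is the same for all three pairs. The remaining component can be identified with a
  triple of vectors $y_u$ that sum to zero and are permuted by the group, and there
  $f(u,v)=\|y_u-y_v\|^2$. Thus on these three vertices $f$ is a sum of squared
  pseudometrics, and $\sqrt f$ satisfies the triangle inequality.

  For the second part, let $E_v^{ab}$, for $a,b\in[q]$, be the matrix units acting at
  vertex $v$. The sum $\sum_{a,b}(E_u^{ab})^*E_v^{ab}$ equals $\tau_{uv}$ if $u\ne v$,
  and $qI$ if $u=v$. Define
  \[
    J_oh=\sum_{v\ne o}h(v)\,\omega_v,
    \qquad
    \omega_v=\Big(\tfrac1{\sqrt2}A_{ov}\psi,\
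      \big(\tfrac12E_v^{ab}A_{ov}\psi\big)_{a,b\in[q]}\Big),
  \]
  and use the real part of the inner product. Then
  $\|\omega_v\|^2=(1+\kappa)f(o,v)$. For distinct $u,v\ne o$, put $s=\tau_{ou}$,
  $t=\tau_{ov}$ and $z=\tau_{uv}=sts=tst$. We have $(I-s)z(I-t)=2z-2ts$, and so
  \[
    \tfrac12(I-s)(I-t)+\tfrac14(I-s)z(I-t)=\tfrac12(I-s-t+z)+\tfrac12(st-ts).
  \]
  The last term is anti-Hermitian, hence
  $\Real\ip{\omega_u}{\omega_v}=\frac12\big(f(o,u)+f(o,v)-f(u,v)\big)$.
  Equation~\eqref{eq:gram} follows because, for $h,k\perp\one$,
  \[
    \Gamma(h,k)=\sum_{u,v\ne o}h(u)k(v)\cdot\tfrac12\big(f(o,u)+f(o,v)-f(u,v)\big).
    \qedhere
  \]
\end{proof}

Applied to the rows of $Y^{1/2}$, the corrections add up to the energy of a graph, and
the Laplacian of that graph is controlled by commutators.

\begin{lemma}\label{lem:defect}
  Let $Y\succeq0$ satisfy $Y\one=0$, and let $a>0$. If
  $\|[Y,\Phi]\|_Y^2\le aL(\phi)$ for every $\phi$, then $f(Y)\ge-\kappa a\Lambda$.
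\end{lemma}

\begin{proof}
  Let $K=Y^{1/2}$, and let $D$ be the graph with weights $K_{uv}^2$. The rows $K_o$ are
  orthogonal to $\one$, and $Y=\sum_oK_oK_o^\top$. Using~\eqref{eq:gram} with center $o$
  for the row $K_o$,
  \[
    f(Y)=\sum_o\Gamma(K_o,K_o)\ge-\kappa\sum_{o,v}K_{ov}^2f(o,v)=-2\kappa f(L_D).
  \]
  In an eigenbasis of $Y$, by~\eqref{eq:eigen},
  \[
    2L_D(\phi)=\|[K,\Phi]\|_F^2
    =\sum_{i,j}(\sqrt{\mu_i}-\sqrt{\mu_j})^2\,\Phi_{ij}^2
    \le\sum_{i,j}\frac{(\mu_i-\mu_j)^2}{\mu_i+\mu_j}\,\Phi_{ij}^2
    =\|[Y,\Phi]\|_Y^2 .
  \]
  Thus $L_D\preceq\frac a2L$, and $f(L_D)\le\frac a2\Lambda$.
\end{proof}

We will bound commutators by means of factorizations.

\begin{lemma}\label{lem:factor}
  Let $Y=\sum_ik_ik_i^\top$. For every $\phi\in\R^V$ and all real numbers $t_i$,
  \[
    \|[Y,\Phi]\|_Y^2\le2\sum_i\sum_vk_i(v)^2\,(\phi(v)-t_i)^2 .
  \]
  In particular, $\|[L,\Phi]\|_L^2\le2L(\phi)$.
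\end{lemma}

\begin{proof}
  Let $K$ have rows $k_i$, and put $B=K\Phi-\mathrm{diag}(t_i)K$. Then
  $[Y,\Phi]=K^\top B-B^\top K$. For antisymmetric $Z$,
  \[
    \ip{[Y,\Phi]}Z=2\ip B{KZ}\le2\|B\|_F\|KZ\|_F=\sqrt2\,\|B\|_F\,|Z|_Y ,
  \]
  which is the first assertion. For the second, take $k_e=\sqrt{w_e}\,b_e$ and
  $t_e=\phi(u)$ for each edge $e=uv$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:criterion}}

Let $Y=\eta L\pm X$, for either sign. Then $Y\succeq\frac\eta2L$ and $Y\one=0$. By
Lemma~\ref{lem:factor} and the hypothesis,
\[
  \|[Y,\Phi]\|_Y^2
  \le\frac2\eta\Big(\eta\|[L,\Phi]\|_L+\|[X,\Phi]\|_L\Big)^2
  \le12\,\eta\,L(\phi).
\]
Lemma~\ref{lem:defect} gives $\eta\cE\pm f(X)\ge-12\kappa\eta\Lambda$. By
Theorem~\ref{thm:dominate}, it follows that $|f(X)|\le Cq^3\eta\,\cE$. Since
$f(X)=\ip\psi{(\cH_{G'}-\cH_G)\psi}$ and $\psi$ is arbitrary, this proves
Theorem~\ref{thm:criterion}.

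\subsection{Proof of Theorem~\ref{thm:dominate}}

Applying Lemma~\ref{lem:defect} directly to $2L-L_H$ bounds $\Lambda$ only by a multiple
of itself that is larger than one. To make the multiple small, we first spread every
vertex over many others, using a random subset of $V$.

Fix a graph $H$ with weights $y$ and $L_H\preceq L$, and let $p=(40\kappa)^{-2}$. For a
pseudometric $d$, write $d_a=d(a,\cdot)$ and $d^2(H)=\sum_{e=uv}y_ed(u,v)^2$, and define
$d^2(G)$ in the same way. If $n\le1/p$, then for $d=\sqrt f$ the triangle inequality gives
\[
  2f(L_H)\le\sum_aL_H(d_a)\le\sum_aL(d_a)\le n\cE\le\cE/p ,
\]
which is enough. So assume that $n>1/p$.

\subsubsection{A Random Harmonic Projection}

For a nonempty $U\subseteq V$ and $a\in U$, let $\chi_a^U(v)$ be the probability that the
random walk on $G$ started at $v$ first visits $U$ at $a$. Let $Q^U$ be the $V\times V$
stochastic matrix whose column $a$ is $\chi_a^U$ for $a\in U$, and zero otherwise. The
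function $\chi_a^U$ is harmonic outside $U$ and vanishes on $U\setminus\{a\}$, while $d_a$
vanishes at $a$. Hence the last sum in~\eqref{eq:ground} is zero for this pair, and for
every pseudometric $d$,
\begin{equation}\label{eq:local}
  \sum_{a\in U}L(\chi_a^Ud_a)
  \le\sum_{e=uv}w_e\,d(u,v)^2\sum_{a\in U}\chi_a^U(u)\chi_a^U(v)\le d^2(G).
\end{equation}

The matrix $L^U=(Q^U)^\top LQ^U$ is the Schur complement of $L$ onto $U$. It is the
Laplacian of a graph on $U$, whose weights we denote by $w^U$. The octopus
inequality~\cite{CLR10} states that for a vertex $o$, and for nonnegative weights $c_v$ on
the other vertices that are not all zero,
\[
  \sum_vc_vA_{ov}\succeq\sum_{\{u,v\}}\frac{c_uc_v}{\sum_zc_z}\,A_{uv}
\]
in every unitary representation of the symmetric group. Eliminating the vertices outside
$U$ one at a time, it gives
\begin{equation}\label{eq:octopus}
  f(L^U)\le\cE .
\end{equation}

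Now let $S$ be a uniformly random subset of $V$ of size $\ell=\lceil pn\rceil$, so that
$p\le\ell/n\le2p$. Define
\[
  Q=\E\,Q^S,\qquad k_e^S=(Q^S)^\top b_e,\qquad k_e=Q^\top b_e=\E\,k_e^S .
\]
These vectors are orthogonal to $\one$. Averaging over $S$ shrinks the correction term
in~\eqref{eq:gram} by a factor of order $p$.

\begin{claim}\label{clm:spread}
  For every pseudometric $d$ and every outcome of $S$,
  \[
    \sum_{e=uv}y_e\sum_ak_e^S(a)^2\,d(u,a)^2\le2\big(d^2(G)+d^2(H)\big).
  \]
  With $k_e$ in place of $k_e^S$, the sum is at most $4p\,(d^2(G)+d^2(H))$. Both bounds
  apply in particular to $H=G$.
\end{claim}

\begin{proof}
  For $a\in S$ we have $k_e^S(a)=\nabla_e\chi_a^S$, and hence
  \[
    k_e^S(a)\,d(u,a)=\nabla_e(\chi_a^Sd_a)-\chi_a^S(v)\,\nabla_ed_a .
  \]
  Square this and sum over $a$ and $e$. Since $L_H\preceq L$, the first terms are bounded
  by~\eqref{eq:local}. The second terms are bounded using $|\nabla_ed_a|\le d(u,v)$ and
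  $\sum_a\chi_a^S(v)^2\le1$. This proves the first bound. The second follows because
  $k_e^S(a)=0$ unless $a\in S$, so that $k_e(a)^2\le2p\,\E[k_e^S(a)^2]$ by Cauchy--Schwarz.
\end{proof}

From now on $d=\sqrt f$, unless stated otherwise. We estimate the following quantity from
both sides:
\[
  \Sigma=\sum_ey_e\,\Gamma(b_e,k_e).
\]

\subsubsection{Bounding $\Sigma$ from Above}

\begin{claim}\label{clm:upper}
  $\Sigma\le5\kappa\sqrt{\Lambda\cE}+20\kappa\sqrt p\,\Lambda$.
\end{claim}

\begin{proof}
  Put $Y_G=Q^\top LQ=\sum_ew_ek_ek_e^\top$ and $Y_H=Q^\top L_HQ=\sum_ey_ek_ek_e^\top$. For
  $e=uv$, equation~\eqref{eq:gram} and convexity give
  $\Gamma(k_e,k_e)\le\|J_uk_e\|^2\le\E\|J_uk_e^S\|^2$. Sum with weights $w_e$, and
  use~\eqref{eq:gram}, \eqref{eq:octopus} and Claim~\ref{clm:spread} with $H=G$. We get
  \[
    f(Y_G)\le\E f(L^S)+4\kappa\cE\le5\kappa\cE .
  \]

  Next let $Y=2Y_G-Y_H$, so that $Y\succeq Y_G\succeq Y_H\succeq0$ and $Y\one=0$. Given $\phi$,
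  apply Lemma~\ref{lem:factor} with $t_e=\phi(u)$, and then Claim~\ref{clm:spread} to the
  pseudometric $|\phi(u)-\phi(v)|$. This shows that both $\|[Y_G,\Phi]\|_Y^2$ and
  $\|[Y_H,\Phi]\|_Y^2$ are at most $16p\,L(\phi)$. Hence
  $\|[Y,\Phi]\|_Y^2\le144p\,L(\phi)$, and by Lemma~\ref{lem:defect},
  \[
    f(Y_H)\le10\kappa\cE+144\kappa p\Lambda .
  \]
  By~\eqref{eq:gram} and Claim~\ref{clm:spread} once more,
  \[
    \sum_{e=uv}y_e\|J_uk_e\|^2\le10\kappa\cE+152\kappa p\Lambda,
    \qquad
    \sum_{e=uv}y_e\|J_ub_e\|^2=(1+\kappa)f(L_H)\le2\kappa\Lambda .
  \]
  Finally, $\Gamma(b_e,k_e)=\ip{J_ub_e}{J_uk_e}+\kappa\,k_e(v)f(u,v)$, and $|k_e(v)|\le2p$
  because all entries of $Q$ lie in $[0,2p]$. By Cauchy--Schwarz,
  \[
    \Sigma\le\sqrt{2\kappa\Lambda}\,\sqrt{10\kappa\cE+152\kappa p\Lambda}+2\kappa p\Lambda
    \le5\kappa\sqrt{\Lambda\cE}+20\kappa\sqrt p\,\Lambda. \qedhere
  \]
\end{proof}

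\subsubsection{Bounding $\Sigma$ from Below}

\begin{claim}\label{clm:lower}
  $\Sigma\ge f(L_H)-4\sqrt{\Lambda\cE/p}$.
\end{claim}

\begin{proof}
  Fix an outcome of $S$. For every $u\in V$, let $\pi_u$ be row $u$ of $Q^S$, and put
  \[
    \chi_u=\chi_u^{S\cup\{u\}},\qquad \rho_u=\sum_a\pi_u(a)\,d(u,a).
  \]
  Consider a pair $e=uv$, and let $\alpha=1-\chi_u(v)$ and $\beta=1-\chi_v(u)$. We first show
  that
  \begin{equation}\label{eq:pair}
    \Gamma(b_e,k_e^S)\ge\big(1-\chi_u(v)-\chi_v(u)\big)f(u,v)
    -d(u,v)\,(\alpha\rho_u+\beta\rho_v).
  \end{equation}
  By the strong Markov property, $\pi_v\ge(1-\alpha)\pi_u$ and $\pi_u\ge(1-\beta)\pi_v$
  entrywise. If $\alpha=0$ or $\beta=0$, then $k_e^S=\pi_u-\pi_v=0$, and the right side
  of~\eqref{eq:pair} is nonpositive. Otherwise put $s=\alpha+\beta-\alpha\beta$ and
  \[
    \sigma_u=\frac\alpha s\big(\pi_u-(1-\beta)\pi_v\big),\qquad
    \sigma_v=\frac\beta s\big(\pi_v-(1-\alpha)\pi_u\big).
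  \]
  Then $k_e^S=\sigma_u-\sigma_v$, with $0\le\sigma_u\le\alpha\pi_u$ and
  $0\le\sigma_v\le\beta\pi_v$. Both vectors have total mass $\alpha\beta/s$, which is at least
  $\alpha\beta\ge1-\chi_u(v)-\chi_v(u)$. For any two vertices $a,a'$, the triangle inequality
  for $d$ gives
  \begin{align*}
    \Gamma(b_e,\one_a-\one_{a'})
    &=\tfrac12\big(f(v,a)-f(u,a)\big)+\tfrac12\big(f(u,a')-f(v,a')\big)\\
    &\ge f(u,v)-d(u,v)\big(d(u,a)+d(v,a')\big).
  \end{align*}
  Averaging over $a$ drawn proportionally to $\sigma_u$ and $a'$ drawn proportionally to
  $\sigma_v$, and multiplying by the common mass, proves~\eqref{eq:pair}.

  Sum~\eqref{eq:pair} with weights $y_e$. By Cauchy--Schwarz over ordered pairs $(u,v)$,
  \begin{equation}\label{eq:two}
    f(L_H)-\sum_ey_e\Gamma(b_e,k_e^S)\le\sqrt{2f(L_H)}\,\big(\sqrt{T_1}+\sqrt{T_2}\big),
  \end{equation}
  where
  \[
    T_1=\sum_u\sum_vy_{uv}\,\chi_u(v)^2d(u,v)^2,\qquad
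    T_2=\sum_u\rho_u^2\sum_vy_{uv}\,(1-\chi_u(v))^2 .
  \]
  Each inner sum is part of a quadratic form of $L_H\preceq L$, so
  \[
    T_1\le\sum_uL(\chi_ud_u),\qquad T_2\le\sum_u\rho_u^2\,L(\chi_u).
  \]
  If $u\in S$ then $\rho_u=0$. If $u\notin S$, then $L(\chi_u)$ is the weighted degree of $u$ in
  the Schur complement onto $S\cup\{u\}$, and $\pi_u(a)=w_{ua}^{S\cup\{u\}}/L(\chi_u)$. By
  Jensen's inequality,
  \[
    \rho_u^2\,L(\chi_u)\le\sum_aw_{ua}^{S\cup\{u\}}f(u,a).
  \]

  It remains to take expectations. Let $U$ be a uniformly random set of size $\ell+1$. For every
  function $F\ge0$, double counting gives
  \[
    \E\sum_{u\notin S}F(u,S\cup\{u\})=\frac{n-\ell}{\ell+1}\,\E\sum_{u\in U}F(u,U)
    \le\Big(\frac1p-1\Big)\E\sum_{u\in U}F(u,U).
  \]
  Applying~\eqref{eq:local} to $U$, and also to $S$ for the terms with $u\in S$, we get
  $\E T_1\le\cE/p$. Applying~\eqref{eq:octopus} to $U$, we get $\E T_2\le2\cE/p$. The expectation
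  of the right side of~\eqref{eq:two} is therefore at most
  $\sqrt2(1+\sqrt2)\sqrt{\Lambda\cE/p}\le4\sqrt{\Lambda\cE/p}$. The expectation of its left side
  is $f(L_H)-\Sigma$.
\end{proof}

Combining Claims~\ref{clm:upper} and~\ref{clm:lower}, and recalling that $\sqrt p=1/(40\kappa)$,
\[
  f(L_H)\le165\kappa\sqrt{\Lambda\cE}+\tfrac12\Lambda .
\]
Taking the supremum over $H$, and using that $\Lambda$ is finite, gives
$\Lambda\le(330\kappa)^2\cE$. This completes the proof of Theorem~\ref{thm:dominate}, and with it
the proofs of Theorems~\ref{thm:criterion}, \ref{thm:main} and~\ref{thm:sampling}.

\section{Future Directions}

We close with three questions that our methods do not answer.

\begin{description}

\item[The Interchange Process.]
  Does Theorem~\ref{thm:main} hold with a constant independent of $q$? Equivalently, does it
  hold in every unitary representation of the symmetric group? The dimension $q$ enters our
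  proof only through the coefficient $\kappa$ in Lemma~\ref{lem:gram}.

\item[Streaming.]
  Can the space in Corollary~\ref{cor:algs} be reduced to $\tilde O(n/\eps^2)$? By
  Section~\ref{sec:lower}, this cannot follow from the spectral guarantee alone. By
  Theorem~\ref{thm:criterion}, it would suffice to control commutators as well.

\item[Other Interactions.]
  For which other local Hamiltonians does an approximation on the states with a single
  excitation imply an approximation on all states? Permutation interactions on the edges of a
  hypergraph are a natural case to consider.

\end{description}

\end{document}
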